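\documentclass[1p]{elsarticle}

\usepackage{amssymb, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\E}{\mathds{E}}
\newcommand{\N}{\mathds{N}}
\newcommand{\R}{\mathds{R}}
\def\P{{\mathds P}}
\newcommand{\ind}{{\mathds 1}}
\newcommand{\xb}{{\bf x}}
\newcommand{\Nb}{{\bf N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{rem}[thm]{Remark}
\newproof{proof}{Proof}
\newproof{pothm}{Proof of Theorem \ref{thm:laplace}}
\newproof{pocor}{Proof of Corollary \ref{cor:tails}}

\begin{document}

\begin{frontmatter}

\title{Concentration without entropy:\\ component counts in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Bachmann's upper and lower tail inequalities for the number of small components in a Poisson random geometric graph. It uses only the Mecke formula and the independence of the process on disjoint sets. Both tails, and the integrability of the count, follow from one estimate for the Laplace transform.

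The argument covers the full original setting, including infinite intensity measures. It also gives smaller constants, and it raises the exponent of the upper tail from order $r$ to the optimal order $r\log r$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the random geometric graph of Gilbert \cite{G}, two points of a random subset of $\R^d$ are joined whenever they are close to each other. Among its basic statistics are the numbers of components of a given size or shape, whose limit theory can be found in Penrose's monograph \cite{P}. Our subject is the following non-asymptotic result of S.~Bachmann \cite[Theorem 1.1]{B}. Here $B(x,\rho)$ is the closed Euclidean ball, and $c_d$ is the largest number of points in $B(0,1)$ with mutual distances greater than $1$.

\begin{thm}\label{thm:1}
Let $\eta$ be a Poisson process on $\R^d$ whose intensity measure $\mu$ is locally finite and non-atomic. Join two distinct points of $\eta$ if their distance is at most $\rho>0$, and suppose that $\sigma=\sup_{x}\mu(B(x,\rho))$ is finite. Let $F$ count the components of one of the following kinds:
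\begin{enumerate}[(i)]
\item those with at most $k$ vertices;
\item those with exactly $k$ vertices;
\item those isomorphic to a given connected graph on $k$ vertices.
\end{enumerate}
If $F<\infty$ almost surely, then $\E F<\infty$. Moreover, with $a=k(c_d^2\sigma+1)$ and leaving aside the trivial case $\E F=0$, every $r\geq0$ satisfies
\begin{align*}
\P(F\geq \E F+r)&\leq\exp\left(-\frac{r^2}{a(2\E F+r)}\right),\\
\P(F\leq \E F-r)&\leq\exp\left(-\frac{r^2}{2\max(a,4c_d/3)\,\E F}\right).
\end{align*}
\end{thm}

The proof in \cite{B} rests on Wu's modified logarithmic Sobolev inequality \cite{W}, in a form developed by Bachmann and Peccati \cite{BP}. A self-bounding condition is verified for the add-one costs of $F$. Integrability and the upper tail are then imported from \cite{BP}, while the lower tail requires a second entropy argument and a power series estimate. Other approaches to concentration on Poisson space have appeared since, based on covariance identities \cite{GL} or on $\Phi$-Sobolev inequalities \cite{GST}, but we know of no other proof of Theorem \ref{thm:1}.
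\medskip

The proof given here needs no functional inequality and no general concentration theorem. By the Mecke formula, the rest of the process seen from a typical component is just $\eta\setminus N$, where $N$ is the neighborhood of that component. Putting the deleted points back destroys at most $c_d\,\eta(N)$ components. The key observation is that this bound is a multiple of a Poisson variable that is \emph{independent} of $\eta\setminus N$. It therefore factors out of the Laplace transform, and what remains is a differential inequality that can be integrated at once.
\medskip

Several ingredients are borrowed. Deleting the neighborhood of a component is a known size bias coupling, used for Poisson approximation by Penrose \cite[Section 3]{P2}; see also \cite{HO,PS}. Deriving concentration from bounded size bias couplings is an idea of Ghosh and Goldstein \cite{GG}, applied to germ-grain models in \cite{BGI}. The way we integrate the differential inequality and optimize the upper tail follows Arratia and Baxendale \cite[Section 4]{AB}. The fact that a point is adjacent to at most $c_d$ components is also used in \cite[Lemma 4.3]{B}.

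Closest to our argument is the work of Ghosh, Goldstein and Rai\v{c} \cite{GGR} on isolated vertices in the Erd\H{o}s--R\'enyi graph. They control an unbounded coupling by a vertex degree and decouple that degree from the count by Harris' inequality, much as in the proof of Janson's inequality \cite{J}. This needs monotonicity, which geometric component counts do not have. We instead decouple $\eta(N)$ from the count taken \emph{after} the deletion, and for this independence suffices.
\medskip

Section \ref{s:framework} sets up the general model of \cite{B}. Section \ref{s:results} states our bounds, deduces Theorem \ref{thm:1} from them and discusses their sharpness. Section \ref{s:proofs} contains the proofs.

\section{Framework}\label{s:framework}

Write $\Nb$ for the space of locally finite subsets of $\R^d$ with its usual $\sigma$-algebra, and put $\xi(N)=|\xi\cap N|$ for $\xi\in\Nb$. Let $\eta$ be a Poisson process on $\R^d$ with locally finite, non-atomic intensity measure $\mu$. Thus, for a bounded Borel set $N$, the variable $\eta(N)$ is Poisson with mean $\mu(N)$ and is independent of $\eta\setminus N$. The only result we quote is the multivariate Mecke formula \cite[Theorems 4.4 and 4.5]{LP}: for $j\geq1$ and measurable $f:\Nb\times\Nb\to[0,\infty]$,
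\begin{align}\label{eq:mecke}
\E\sum_{\xb\subseteq\eta,\,|\xb|=j}f(\xb,\eta\setminus\xb)=\frac1{j!}\int_{(\R^d)^j}\E f(\xb,\eta)\,d\mu^j(\xb).
\end{align}
In integrals, a tuple is identified with the set of its entries.
\medskip

Fix a Borel set $S=-S$ with $B(0,\rho)\subseteq S\subseteq B(0,\theta\rho)$, where $\rho>0$ and $\theta\geq1$. Call distinct points $x,y$ \emph{adjacent} if $x-y\in S$, and let $G_S(\xi)$ be the resulting graph on $\xi\in\Nb$. Components are identified with their vertex sets. Fix also $k\geq1$ and a measurable set $A\subseteq\Nb$ whose members have at most $k$ points. The \emph{component count} is
\begin{align*}
F(\xi)=|\{\xb\in A:\ \xb\text{ is a component of }G_S(\xi)\}|.
\end{align*}
We abbreviate $F(\eta)$ to $F$.

Two constants enter the bounds. The first is
\begin{align*}
\sigma=\sup_{x\in\R^d}\mu(S+x).
\end{align*}
The second, denoted by $c$, is the largest number of pairwise non-adjacent points in $S$. Non-adjacent points are more than $\rho$ apart, so $c<\infty$. Also $c\geq2$: if $x\in S$ and $2\lVert x\rVert>\sup_{y\in S}\lVert y\rVert$, then $x$ and $-x$ are not adjacent.

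\section{Main results}\label{s:results}

\subsection{Concentration inequalities}

Both tails are governed by one estimate, which holds for either sign of the parameter.

\begin{thm}\label{thm:laplace}
Suppose that $\sigma<\infty$ and that $F<\infty$ almost surely. Then $\E F<\infty$, and for every $u\in\R$,
\begin{align}\label{eq:laplace}
\log\E e^{uF}\leq\E F\int_0^u e^{g(s)}\,ds,\qquad\text{where }\ g(s)=s+k\sigma(1-e^{-cs}).
\end{align}
\end{thm}

Markov's inequality turns this into the following bounds, where $h(z)=(1+z)\log(1+z)-z$.

\begin{cor}\label{cor:tails}
In the situation of Theorem \ref{thm:laplace}, suppose that $m=\E F>0$ and put
\begin{align*}
b=1+kc\sigma,\qquad v=\max(1+2kc\sigma,\,c).
\end{align*}
Then for every $r\geq0$,
\begin{align}
\P(F\geq m+r)&\leq\exp\left(-\frac mb\,h\Big(\frac rm\Big)\right)\leq\exp\left(-\frac{r^2}{b(2m+r)}\right),\label{eq:upper}\\
\P(F\leq m-r)&\leq\exp\left(-\frac{r^2}{2vm}\right).\label{eq:lower}
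\end{align}
\end{cor}

Let $a=k(c^2\sigma+1)$. Since $c\geq2$ and $k\geq1$, we have $1+2kc\sigma\leq a$, and hence
\begin{align*}
b\leq a\qquad\text{and}\qquad v\leq\max(a,4c/3).
\end{align*}
So Corollary \ref{cor:tails} contains the inequalities of \cite[Corollary 3.5]{B} for arbitrary $S$ and $A$. Theorem \ref{thm:1} is the case $S=B(0,\rho)$, where $c=c_d$, with $A$ the set of configurations described in (i), (ii) or (iii).

\subsection{Optimality}

It is asked in \cite[Section 3.2]{B} whether the exponent of the upper tail can be made to grow faster than linearly in $r$. By \eqref{eq:upper} it always can, since
\begin{align*}
-\log\P(F\geq m+r)\geq(b^{-1}+o(1))\,r\log r\qquad\text{as }r\to\infty.
\end{align*}

In general this order is best possible. Let $F$ count isolated vertices, so that $k=1$, and fix $\delta,\varepsilon>0$. Take balls $B_1,B_2,\ldots$ of diameter $\rho$ at mutual distances greater than $2\theta\rho$. Let $\mu$ spread the mass $p_i=\delta i^{-1-\varepsilon}$ uniformly over $B_i$ and vanish elsewhere. Then $\mu$ is finite, $\sigma=\delta$, and $F$ is the number of indices $i$ with $\eta(B_i)=1$. Consequently
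\begin{align*}
\P(F\geq n)\geq\prod_{i=1}^n p_ie^{-p_i}\geq e^{-\mu(\R^d)}\,\delta^n\,(n!)^{-1-\varepsilon},
\end{align*}
so that $-\log\P(F\geq m+r)\leq(1+\varepsilon+o(1))\,r\log r$. Here $b=1+c\delta$, so the two leading constants also approach each other as $\delta,\varepsilon\to0$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of the bound on the Laplace transform}

We begin with the one geometric estimate that is needed.

\begin{lem}\label{lem:delete}
For every $\xi\in\Nb$ and every bounded set $N\subseteq\R^d$,
\begin{align*}
F(\xi)\geq F(\xi\setminus N)-c\,\xi(N).
\end{align*}
\end{lem}

\begin{proof}
A component of $G_S(\xi\setminus N)$ is also a component of $G_S(\xi)$ unless it is adjacent to some $y\in\xi\cap N$. Each such $y$ is adjacent to at most $c$ components of $G_S(\xi\setminus N)$, because neighbors of $y$ taken from different components are pairwise non-adjacent points of $S+y$.
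\qed\end{proof}

\begin{pothm}
Assume first that all members of $A$ lie in one fixed ball. Different components are more than $\rho$ apart, so the functional $F$ is then bounded. Hence $M(u)=\E e^{uF}$ is smooth, with $M'(u)=\E[Fe^{uF}]$.
\smallskip

\emph{Step 1: the Mecke formula.} For a finite set $\xb$ let $N_\xb=\bigcup_{x\in\xb}(S+x)$, and let $I(\xb)$ be the indicator that $\xb\in A$ and $G_S(\xb)$ is connected. A non-empty finite set $\xb\subseteq\eta$ is counted by $F$ exactly when $I(\xb)=1$ and $\eta\setminus\xb$ has no point in $N_\xb$. In that case $F(\eta)=1+F(\eta\setminus\xb)$. Therefore \eqref{eq:mecke} gives
\begin{align*}
M'(u)=\sum_{j=1}^k\frac1{j!}\int_{(\R^d)^j}I(\xb)\,\E\big[\ind\{\eta(N_\xb)=0\}\,e^{u(1+F(\eta))}\big]\,d\mu^j(\xb).
\end{align*}
On the event $\{\eta(N_\xb)=0\}$ we may replace $\eta$ by $\eta\setminus N_\xb$, which is independent of that event. Thus
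\begin{align}\label{eq:bias}
M'(u)=e^u\int\E e^{uF(\eta\setminus N_\xb)}\,d\nu(\xb),
\end{align}
where $\nu$ is the measure on $\bigcup_{j=1}^k(\R^d)^j$ whose $j$-th part has density $I(\xb)e^{-\mu(N_\xb)}/j!$ with respect to $\mu^j$. Setting $u=0$ shows that $\nu$ has total mass $\E F$.
\smallskip

\emph{Step 2: putting the points back.} Let $N=N_\xb$ with $|\xb|\leq k$, so that $\mu(N)\leq k\sigma$. For $u\geq0$, Lemma \ref{lem:delete} and the independence of $\eta\setminus N$ and $\eta(N)$ yield
\begin{align}\label{eq:back}
\frac{\E e^{uF(\eta\setminus N)}}{M(u)}\leq\frac1{\E e^{-cu\,\eta(N)}}=e^{\mu(N)(1-e^{-cu})}\leq e^{k\sigma(1-e^{-cu})}.
\end{align}
For $u\leq0$ both inequalities are reversed, the second because $1-e^{-cu}\leq0$. Inserting this into \eqref{eq:bias}, we get
\begin{align*}
(\log M)'(u)\leq e^{g(u)}\,\E F\quad(u\geq0),\qquad(\log M)'(u)\geq e^{g(u)}\,\E F\quad(u\leq0).
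\end{align*}
Since $M(0)=1$, integration from $0$ to $u$ proves \eqref{eq:laplace} in both cases.
\smallskip

\emph{Step 3: general $A$.} Let $F_n$ be the component count of $\eta$ associated with $\{\xb\in A:\xb\subseteq B(0,n)\}$. Then $F_n\uparrow F$, and each $F_n$ satisfies \eqref{eq:laplace} with the same function $g$. The choice $u=-1$ gives
\begin{align*}
\E F_n\int_{-1}^0e^{g(s)}\,ds\leq-\log\E e^{-F_n}\leq-\log\E e^{-F}.
\end{align*}
The right-hand side is finite because $F<\infty$ almost surely. Hence $\E F=\lim_n\E F_n<\infty$. Finally, \eqref{eq:laplace} passes from $F_n$ to $F$, by monotone convergence if $u\geq0$ and by bounded convergence if $u<0$.
\qed\end{pothm}

\subsection{Proof of the tail bounds}

\begin{pocor}
Since $1-e^{-cs}\leq cs$, we have $g(s)\leq bs$. For $u\geq0$, Markov's inequality and \eqref{eq:laplace} therefore give
\begin{align*}
\P(F\geq m+r)\leq\exp\left(\frac mb(e^{bu}-1)-u(m+r)\right).
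\end{align*}
Taking $u=b^{-1}\log(1+r/m)$ proves the first inequality in \eqref{eq:upper}. The second follows from the standard bound $\log(1+z)\geq2z/(2+z)$ for $z\geq0$, which is equivalent to $h(z)\geq z^2/(2+z)$.

For \eqref{eq:lower} we may assume $r\leq m$, as $F\geq0$. Put $u=r/(vm)$, so that $cu\leq1$. We have $e^z\geq1+z$ on $\R$ and $e^z-1\leq2z$ on $[0,1]$. Hence, for $0\leq s\leq u$,
\begin{align*}
e^{g(-s)}\geq1-s-k\sigma(e^{cs}-1)\geq1-(1+2kc\sigma)s\geq1-vs.
\end{align*}
So \eqref{eq:laplace} gives $\log\E e^{-uF}\leq-mu+mvu^2/2$, and by Markov's inequality
\begin{align*}
\P(F\leq m-r)\leq\exp\left(-ur+\frac{mvu^2}2\right)=\exp\left(-\frac{r^2}{2vm}\right).
\end{align*}
\qed\end{pocor}

This completes the proof of Theorem \ref{thm:1}.

\begin{rem}
At the price of a different constant, the hypothesis $\sigma<\infty$ can be dropped. Let $c'<\infty$ be the largest number of pairwise non-adjacent points in $S+S$, and put $b'=1+kc'$. A component of $G_S(\xi\setminus N_\xb)$ that is not a component of $G_S(\xi)$ meets $S+S+x$ for some $x\in\xb$. Hence $F(\xi)\geq F(\xi\setminus N_\xb)-kc'$ whenever $|\xb|\leq k$. The ratio in \eqref{eq:back} is therefore at most $e^{kc'u}$ for $u\geq0$, and at least $e^{kc'u}$ for $u\leq0$. The proofs now go through with $g(s)=b's$. They show that an almost surely finite $F$ is integrable and satisfies \eqref{eq:upper} and \eqref{eq:lower} with $b=v=b'$, whatever the value of $\sigma$.

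These tail bounds are an instance of the theorem on bounded couplings in \cite{AB}. They do not imply Theorem \ref{thm:1}, since $b'>k$ while $a\to k$ as $\sigma\to0$. It is the independence used in \eqref{eq:back} that delivers the required constants.
\end{rem}

\end{document}
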